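\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{proB}{Proposition B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\pc}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The universality of $F_2(n)$]
{A short proof of the universality of Selick's $H$-space $F_2(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Localise at a prime $p\geq 5$. Grbi\'c proved that Selick's space
$F_2(n)$ is the universal homotopy associative, homotopy commutative
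$H$-space on a three-cell complex $L$. We give a short proof of this
theorem. Associativity follows from a connectivity estimate, while
commutativity and the universal property follow from one wedge
decomposition of the suspended James construction on $L$. No Lie
algebras, Whitehead products or loop space decompositions are needed.
We also show that the statement fails at the primes $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof that a certain
approximation to $\Omega^2S^{2n+1}$ is freely generated, as a homotopy
associative, homotopy commutative $H$-space, by three of its cells.

The model for such a statement is the James construction $J(X)$:
homotopy classes of $H$-maps from $J(X)$ to a homotopy associative
$H$-space correspond bijectively to homotopy classes of maps from $X$.
There is no such general construction once homotopy commutativity is
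imposed as well \cite{Gr12}, and the known examples have been
established one family at a time.

Throughout, spaces are pointed, connected, of the homotopy type of
$CW$-complexes, and localised at a prime $p$. Homology and cohomology
have coefficients in $\pc$ unless others are displayed. For $n\geq1$,
Selick \cite{Se} introduced the homotopy pullback
\begin{equation}\label{pullback}
\begin{gathered}
\xymatrix{F_2(n)\ar[d]\ar[r]^-{\eps} & \Omega^2S^{2n+1}\ar[d]^{\Omega H}\\
S^{2np-1}\ar[r]^-{E^2} & \Omega^2S^{2np+1}}
\end{gathered}
\end{equation}
of the double suspension and the looped James--Hopf map. For $p$ odd its
homology is free graded commutative on three generators. They are
carried by a complex
\[
L=S^{2n-1}\cup e^{2np-2}\cup e^{2np-1},\qquad i\colon L\lra F_2(n),
\]
which for $n>1$ is the $(2np-1)$-skeleton. The following theorem is the
main result of Grbi\'c's paper \cite{G}.

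\begin{thmA}
Let $p\geq5$ and $n\geq1$. Then $F_2(n)$ is a universal space of $L$.
That is:
\begin{itemize}
\item[(i)] $F_2(n)$ has a homotopy associative, homotopy commutative
multiplication;
\item[(ii)] for every map $f\colon L\lra Z$ to a homotopy associative,
homotopy commutative $H$-space, there is an $H$-map
$\overline f\colon F_2(n)\lra Z$ with $\overline f\circ i\simeq f$, and
any two such $H$-maps are homotopic.
\end{itemize}
\end{thmA}

The proof in \cite{G} finds generators for the commutator subalgebra of
a free graded Lie algebra and realises them by Whitehead products with
coefficients. It then decomposes $\Omega\Sigma L$ as a product,
identifies one factor with $F_2(n)$, and lifts the universal Whitehead
product so as to apply a criterion of Theriault \cite{Th}. Gray later
gave a general criterion for universality \cite[Theorem~3.7]{Gr12}. Its
hypotheses include part (i), the retraction off $\Omega\Sigma L$, and a
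factorisation through the universal Whitehead product. For $F_2(n)$,
which he describes as the most complicated example, he refers to
\cite{G}.

Our proof rests on the observation that these steps can be bypassed by
suspending once. To factor a map into an $H$-space through
$r\colon J(L)\lra F_2(n)$, it suffices to factor its suspension through
$\Sigma r$. Now $\Sigma J(L)$ is a wedge of $\Sigma L$, spheres and Moore
spaces, and $\Sigma r$ turns out to collapse those summands which
measure the effect of reordering a word. Finding these summands is a
matter of linear algebra. Only the classical results listed in
Section~\ref{classical} are assumed.

The statement of Theorem~A in \cite{G} does not specify the prime, but
its proof uses a Lie algebra structure on mod~$p$ homotopy groups which
requires $p\geq5$. The last section, on which the proof of Theorem~A does
not depend, shows that no case is lost by this restriction.

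\begin{proB}
Let $p=2$ or $3$, and let $n\geq1$. No multiplication on $F_2(n)$
satisfies both {\rm(i)} and {\rm(ii)}.
\end{proB}

\begin{notation}
We write $m=np$ and $F=F_2(n)$. The $k$-fold cartesian and smash powers
of $X$ are $X^k$ and $X^{(k)}$. A \emph{Moore space} is a space
$P^d=S^{d-1}\cup_pe^d$ with $d\geq3$. The Bockstein is denoted by
$\beta$, and the homotopy fibre of
$E^2\colon S^{2m-1}\lra\Omega^2S^{2m+1}$ by $W_m$.
\end{notation}

\section{The universal space of $L$}

In this section $p$ is odd.

\subsection{Classical results and definitions}\label{classical}

We use the following facts.

\begin{itemize}
\item[(a)] (James \cite{J}; Bott--Samelson \cite{BS}.) A map
$f\colon X\lra Z$ to a homotopy associative $H$-space extends to an
$H$-map $\tilde f\colon J(X)\lra Z$. The algebra $H_*(J(X))$ is the
tensor algebra on $\widetilde H_*(X)$.

\item[(b)] (James \cite{J}.) If $Z$ is an $H$-space, then
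$E\colon Z\lra\Omega\Sigma Z$ has a left homotopy inverse $\rho$. This
applies to odd dimensional spheres \cite{Ad}.

\item[(c)] The sum of the suspended projections is a natural equivalence
\[
\Sigma(X\times Y)\simeq\Sigma X\vee\Sigma Y\vee\Sigma(X\wedge Y).
\]
Also, $P^a\wedge P^b\simeq P^{a+b}\vee P^{a+b-1}$ (see \cite{Ne}).

\item[(d)] (Cohen \cite{CLM}.) The algebra $H_*(\Omega^2S^{2n+1})$ is
free graded commutative on classes $x_j$ of degree $2np^j-1$ for
$j\geq0$ and their Bocksteins $\beta x_j$ for $j\geq1$.

\item[(e)] (Toda \cite{To}.) The space $W_m$ is $(2mp-4)$-connected. The
homotopy fibre of $\Omega H$ is $\Omega J_{p-1}(S^{2n})$, and its
homology has Poincar\'e series $(1+t^{2n-1})/(1-t^{2m-2})$.
\end{itemize}

Taking adjoints in (b) has two consequences for an $H$-space $Z$. First,
maps into $Z$ with homotopic suspensions are homotopic. Second, given
$h\colon X\lra Z$, $r\colon X\lra Y$ and $t\colon\Sigma Y\lra\Sigma Z$,
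\begin{equation}\label{desuspend}
\Sigma h\simeq t\circ\Sigma r\quad\text{implies}\quad
h\simeq(\rho\circ\Omega t\circ E)\circ r.
\end{equation}
We also use Whitehead's theorem: a mod~$p$ homology isomorphism between
simply connected $p$-local spaces of finite type is a homotopy
equivalence.

Let $\pi_k\colon X^k\lra J(X)$ send a $k$-tuple to the word it spells.
For $f$ as in (a), let $f_k\colon X^k\lra Z$ be the product
$(a_1,\dots,a_k)\mapsto f(a_1)\cdots f(a_k)$. Since $\tilde f$ is an
$H$-map, $\tilde f\circ\pi_k\simeq f_k$.

\begin{defn}
A map $h\colon J(X)\lra Z$ is \emph{symmetric} if
$h\circ\pi_k\circ\tau\simeq h\circ\pi_k$ for every $k$ and every
permutation $\tau$ of the factors of $X^k$. A map $f$ as in (a)
\emph{commutes with itself} if $f\circ\mathrm{pr}_1$ and
$f\circ\mathrm{pr}_2$ commute in the monoid $[X\times X,Z]$.
\end{defn}

If $f$ commutes with itself, then the $k$ factors of $f_k$ commute
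pairwise in $[X^k,Z]$, so $\tilde f$ is symmetric.

\subsection{The homotopy associativity and the homology of $F_2(n)$}

The pullback multiplication on $F$ and the calculation of $H_*(F)$ are
due to Selick \cite{Se}; see also \cite{GTZ} for later work on his
spaces. We include proofs and claim no novelty for the statements.

\begin{lemma}\label{assoc}
There is a multiplication on $F$ for which $\eps$ is an $H$-map. It is
homotopy associative if $p\geq5$.
\end{lemma}

\begin{proof}
Using Moore loops, regard $\Omega H$ as a homomorphism $A\lra B$ of
topological monoids. Replace $E^2$ by a pointed fibration
$q\colon D\lra B$ with $D\simeq S^{2m-1}$ and fibre $W_m$. Then
$F=A\times_BD$. (One may pass to singular complexes here, so that all
inclusions are cofibrations.)

We lift the map $D\times D\lra B$, $(d,d')\mapsto q(d)q(d')$, through
$q$, starting with the fold map on $D\vee D$. The obstructions lie in
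$H^{j+1}(D\times D,D\vee D;\pi_jW_m)$. These groups vanish by (e), since
$4m-3\leq2mp-4$. Thus $D$ has a multiplication which $q$ preserves
strictly. Consequently $(a,d)(a',d')=(aa',dd')$ is a multiplication on
$F$, preserved by the projection $\eps$.

The two bracketings $D^3\lra D$ lift the same map to $B$. The
obstructions to a pointed homotopy over $B$ between them lie in
$\widetilde H^j(D^3;\pi_jW_m)$. For $p\geq5$ these groups vanish, since
$6m-3\leq2mp-4$. This homotopy, paired with the constant homotopy in
$A$, is an associating homotopy for $F$.
\end{proof}

\begin{lemma}\label{homology}
As an algebra, $H_*(F)\cong\Lambda(x,v)\otimes\pc[u]$, where
$|x|=2n-1$, $|u|=2m-2$, $|v|=2m-1$ and $\beta v=u$.
\end{lemma}

\begin{proof}
The fibre of $\eps$ is $W_m$, so $\eps_*$ is onto in degrees at most
$2m-1$. As $\eps$ is an $H$-map, its image contains the free graded
commutative algebra on $x_0$, $\beta x_1$ and $x_1$. By (e) and the Serre
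spectral sequence of $\Omega J_{p-1}(S^{2n})\lra F\lra S^{2m-1}$, in no
degree is $H_*(F)$ larger than this subalgebra. Hence $\eps_*$ is an
isomorphism onto it.
\end{proof}

From now on $i\colon L\lra F$ is any map from a complex
$S^{2n-1}\cup e^{2m-2}\cup e^{2m-1}$ which takes a basis of
$V=\widetilde H_*(L)$ to generators as in Lemma~\ref{homology}. We call
this basis $x,u,v$ as well. For $n>1$, the $(2m-1)$-skeleton of a minimal
cell structure on $F$ is such a complex. For $n=1$, the $H$-space $F$ is
the product of $S^1$ and its universal cover, and one may take
$L=S^1\vee P^{2p-1}$, using the two bottom cells of the cover. (In this
case the cell carrying $xu$ also has dimension $2p-1$; it is not one of
the three cells.) Since $\beta v=u$, the quotient $M=L/S^{2n-1}$ is
always the Moore space $P^{2m-1}$.

\begin{lemma}\label{self}
For $p\geq5$, the map $i$ commutes with itself.
\end{lemma}

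\begin{proof}
The complex $L\times L$ has dimension $4m-2\leq2mp-4$. By (e), the map
$\eps$ therefore embeds $[L\times L,F]$ in the abelian group
$[L\times L,\Omega^2S^{2n+1}]$.
\end{proof}

\subsection{The plan of the proof of Theorem A}

For $p\geq5$, Lemmas~\ref{assoc} and~\ref{self} provide a symmetric
$H$-map
\[
r\colon J(L)\lra F
\]
extending $i$. By Lemma~\ref{homology}, $r_*$ is the quotient map from
the tensor algebra on $V$ to the graded symmetric algebra. We shall write
$\Sigma J(L)\simeq Q\vee R$, where $R$ carries the kernel of $r_*$ and
$Q$ carries a complement. The map from $R$ will be a sum of differences
of maps which agree up to a permutation of coordinates, so the
suspension of every symmetric map will vanish on $R$. It will follow that
symmetric maps to $H$-spaces factor through $r$, and the rest of
Theorem~A is a formal consequence. The first task is to obtain enough
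maps from Moore spaces.

\subsection{The smash powers of $L$}

The adjoint of $\eps\circ i$ is a map
$\lambda\colon\Sigma^2L\lra S^{2n+1}$ which is an equivalence on the
bottom sphere. Adding the pinch map gives Selick's equivalence
\begin{equation}\label{double}
\Sigma^2L\simeq S^{2n+1}\vee\Sigma^2M.
\end{equation}
The case $k=2$ of the next lemma appears in \cite{G}, as does the idea of
using the multiplication on $S^{4n-1}$ to prove it.

\begin{lemma}\label{smash}
For $k\geq2$, the space $\Sigma L^{(k)}$ is homotopy equivalent to a
wedge of spheres and Moore spaces.
\end{lemma}

\begin{proof}
Applying $\lambda$ to each factor in turn gives a map
$\Sigma^2L\wedge L\lra S^{4n}$. Its adjoint, followed by
$\rho\colon\Omega S^{4n}\lra S^{4n-1}$, is the first of three maps
\begin{align*}
\Sigma L\wedge L&\lra S^{4n-1},\\
\Sigma L\wedge L&\lra\Sigma L\wedge M\lra\Sigma S^{2n-1}\wedge M,\\
\Sigma L\wedge L&\lra\Sigma M\wedge L.
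\end{align*}
The second pinches the right factor and then applies $\lambda$, which is
possible because $\Sigma M$ is a double suspension. The third pinches the
left factor. Up to units, they induce the projections of $V\otimes V$
onto its summands $\langle x\otimes x\rangle$,
$x\otimes\langle u,v\rangle$ and $\langle u,v\rangle\otimes V$. Their sum
is therefore an equivalence
\[
\Sigma L\wedge L\simeq
S^{4n-1}\vee(\Sigma S^{2n-1}\wedge M)\vee(\Sigma M\wedge L).
\]
By \eqref{double} and (c), if a sphere or Moore space is a double
suspension, then its smash product with $L$ is a wedge of spheres and
Moore spaces which are again double suspensions. This settles the case
$k=2$, and then every $k$ by induction.
\end{proof}

Say that a map from $P^{d+1}$ or $S^{d+1}$ to $\Sigma X$
\emph{represents} $w\in H_d(X)$ if it takes the top homology generator to
the suspension of $w$. For a Moore space, the bottom generator then goes
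to the suspension of $\pm\beta w$. A sum of maps represents the sum of
the corresponding classes.

\begin{cor}\label{represent}
Let $k\geq2$. Every homogeneous $w\in V^{\otimes k}\subset H_*(L^k)$ is
represented by a map $\alpha_w$ from a Moore space to $\Sigma L^k$. If
$w$ is a multiple of $x^{\otimes k}$, a sphere may be used instead.
\end{cor}

\begin{proof}
By (c), the inclusion of $V^{\otimes k}$ is induced by a map
$\Sigma L^{(k)}\lra\Sigma L^k$, so we may work in the wedge of
Lemma~\ref{smash}. The top class of a Moore space summand is represented
by the inclusion of that summand. The class of any other cell, in
particular the bottom class $x^{\otimes k}$, is represented on a sphere,
and so also on a Moore space by means of the pinch map. Now take sums.
\end{proof}

\subsection{The construction of a splitting of $\Sigma J(L)$}

For the rest of this section $p\geq5$. Let $X=\bigvee_{k\geq1}L^k$, and
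let $\pi\colon X\lra J(L)$ be given by the maps $\pi_k$. The composite
$g=r\circ\pi\colon X\lra F$ restricts on $L^k$ to the $k$-fold product
$i_k$.

\begin{pro}\label{key}
The map $\Sigma g$ has a right homotopy inverse. Moreover, every
symmetric map $h\colon J(L)\lra Z$ to an $H$-space factors through $r$ up
to homotopy.
\end{pro}

\begin{proof}
The map $r_*$ preserves word length and is injective on $V$. Fix
$k\geq2$. The kernel $I_k$ of $r_*$ on $V^{\otimes k}$ is spanned by the
elements $w-\tau_*w$, where $\tau$ is a permutation of $L^k$. A
complement $C_k$ has the basis
\[
u^{k-1}v,\quad xu^{k-2}v,\quad
u^k=\beta(u^{k-1}v),\quad xu^{k-1}=-\beta(xu^{k-2}v).
\]
Thus $V^{\otimes k}=C_k\oplus I_k$ as complexes with differential
$\beta$, and $C_k$ is acyclic. By the K\"unneth theorem, the homology of
$(V^{\otimes k},\beta)$ is one dimensional and generated by $x^k$, which
lies in $I_k$. So the same is true of $(I_k,\beta)$. Hence $I_k$ has a
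homogeneous basis of the form
\[
x^k,\quad y_1,\ \beta y_1,\quad\dots,\quad y_s,\ \beta y_s.
\]

We realise these two bases by means of Corollary~\ref{represent}. Let $Q$
be the wedge of $\Sigma L$ and two Moore spaces for each $k\geq2$. Map
$Q$ to $\Sigma X$ by the inclusion of $\Sigma L$ and by representatives
of $u^{k-1}v$ and $xu^{k-2}v$. Composing with $\Sigma\pi$ gives
\[
\psi\colon Q\lra\Sigma J(L).
\]
Then $\theta=\Sigma r\circ\psi\colon Q\lra\Sigma F$ is a homology
isomorphism, and so an equivalence. It factors through $\Sigma g$, which
proves the first assertion.

Next write each $y_j$ as a finite sum $\sum(w-\tau_*w)$ over certain
pairs $(w,\tau)$ with $|w|=|y_j|$. Then $y_j$ is represented by the map
\begin{equation}\label{relation}
\sum_{(w,\tau)}\bigl(\Sigma\pi_k\circ\alpha_w
-\Sigma(\pi_k\circ\tau)\circ\alpha_w\bigr)
\end{equation}
from a Moore space to $\Sigma J(L)$. Since $x$ has odd degree,
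$x^k=w-\tau_*w$ for $w=\frac12x^k$ and $\tau$ a transposition. So $x^k$
is represented by a map of the same form, defined on a sphere. Let
\[
\phi\colon R\lra\Sigma J(L)
\]
be the wedge sum of all these maps for all $k\geq2$. In reduced homology,
and up to suspension, $\psi$ is an isomorphism onto
$V\oplus\bigoplus_kC_k$ and $\phi$ is an isomorphism onto
$\bigoplus_kI_k$. Therefore
\[
(\psi,\phi)\colon Q\vee R\lra\Sigma J(L)
\]
is an equivalence.

Let $h$ be symmetric. Composition on the left with $\Sigma h$ is a
homomorphism, and it kills each term of \eqref{relation}. Hence
$\Sigma h\circ\phi\simeq*$. As $r$ is symmetric, also
$\Sigma r\circ\phi\simeq*$. Put $t=\Sigma h\circ\psi\circ\theta^{-1}$.
The maps $t\circ\Sigma r$ and $\Sigma h$ agree on $Q$ and are both null
homotopic on $R$, so they are homotopic. By \eqref{desuspend}, $h$
factors through $r$.
\end{proof}

\begin{cor}\label{detect}
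Let $Z$ be an $H$-space. A map $F\lra Z$ is determined up to homotopy by
its composites with the maps $i_k$. A map $F\times F\lra Z$ is determined
up to homotopy by its composites with the maps $i_k\times i_l$, for
$k,l\geq1$.
\end{cor}

\begin{proof}
Maps into $Z$ are determined by their suspensions, so the first statement
holds because $\Sigma g$ has a right homotopy inverse. The map
$\Sigma(g\wedge g)$ has one too, being the composite of
$1\wedge\Sigma g$ and $\Sigma g\wedge1$. Under the natural splitting (c),
the map
\[
\bigvee_{k,l\geq1}\Sigma(L^k\times L^l)\lra\Sigma(F\times F)
\]
restricts on a wedge summand to
$\Sigma g\vee\Sigma g\vee\Sigma(g\wedge g)$. It therefore has a right
homotopy inverse, and the second statement follows.
\end{proof}

\begin{rem}
Realising pairs $y,\beta y$ by Moore spaces is a technique of Cohen,
Moore and Neisendorfer \cite{CMN}. Cancelling a map whose suspension has
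a right inverse is a standard device, used for the uniqueness of
$H$-maps in \cite[Proposition~3.6]{Gr12}. The proof below obtains
$\overline f$ by factoring $\tilde f$, as do \cite{G} and
\cite[Theorem~3.7]{Gr12}; it differs from them in how the factorisation
is found.
\end{rem}

\subsection{The homotopy commutativity and the universality of $F_2(n)$}

\begin{proof}[Proof of Theorem A]
(i) The multiplication $\mu$ of Lemma~\ref{assoc} is homotopy
associative. Its composite with $i_k\times i_l$ is $i_{k+l}$. For the
opposite multiplication the composite is $i_{k+l}\circ\tau$, where $\tau$
exchanges the two blocks of coordinates. These maps are homotopic because
$r$ is symmetric. By Corollary~\ref{detect}, $\mu$ is homotopy
commutative.

(ii) Since $Z$ is homotopy commutative, $f$ commutes with itself, so
$\tilde f$ is symmetric. Proposition~\ref{key} gives a map
$\overline f\colon F\lra Z$ with $\overline f\circ r\simeq\tilde f$.
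Composing with $\pi_k$, we get
\begin{equation}\label{products}
\overline f\circ i_k\simeq f_k\qquad\text{for all }k\geq1.
\end{equation}
The case $k=1$ says that $\overline f$ extends $f$. If $\mu_Z$ is the
multiplication on $Z$, then
\[
\overline f\circ\mu\circ(i_k\times i_l)\simeq f_{k+l}\simeq
\mu_Z\circ(\overline f\times\overline f)\circ(i_k\times i_l),
\]
so $\overline f$ is an $H$-map by Corollary~\ref{detect}. Finally, every
$H$-map extending $f$ satisfies \eqref{products}, and is therefore
homotopic to $\overline f$ by the same corollary.
\end{proof}

\begin{rem}
The commutativity of $Z$ was used only to see that $f$ commutes with
itself. Thus (ii) holds for every such map into a homotopy associative
$H$-space.
\end{rem}

\section{The primes $2$ and $3$}

We prove Proposition~B. Suppose that $F$ has a multiplication satisfying
(i) and (ii). Following \cite[Proposition~1.1]{Gr12}, we test (ii) on a
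double loop space and on an Eilenberg--MacLane space. To begin with,
$\eps\circ i$ extends to an $H$-map $\eps'\colon F\lra\Omega^2S^{2n+1}$.

\subsection{The prime $2$}

Here we need only that $L$ contains the $(4n-2)$-skeleton of $F$. The
algebra $H_*(\Omega^2S^{2n+1})$ is polynomial \cite{CLM}, and $\eps'_*$
is non-zero on the bottom class $x$. Hence $x^2\neq0$ in $H_{4n-2}(F)$.
Choose $y\in H_{4n-2}(L)$ with $i_*y=x^2$, and a cohomology class of $L$
which is non-zero on $y$. By (ii) with
$Z=K(\mathbb Z/2\mathbb Z,4n-2)$, this class extends to a primitive class
on $F$. A primitive class vanishes on $x^2$, which is a contradiction.

\subsection{The prime $3$}

Now $m=3n$. The image of $\eps'_*$ contains the subalgebra generated by
$\eps_*x$, $\eps_*u$ and $\eps_*v$. Counting dimensions as in
Lemma~\ref{homology}, the Pontryagin algebra of the given multiplication
is again $\Lambda(x,v)\otimes\pc[u]$. The dual of the Steenrod operation
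$\St^1$ is a derivation, and it kills $x,u,v$ by \eqref{double}. Thus
$\St^1$ vanishes on $H^*(F)$, and so on $H^*(F^{(3)})$.

A homotopy associative $H$-space $F$ has projective spaces
$\Sigma F=\PP_1\subset\PP_2\subset\PP_3$, where $\PP_k$ is the mapping
cone of a map $\Sigma^{k-1}F^{(k)}\lra\PP_{k-1}$. In the cohomology
spectral sequence of this filtration, $(E_1,d_1)$ is the dual of the bar
complex of $H_*(F)$, truncated above length $3$. If
$c\in\widetilde H^*(\PP_3)$ restricts to the suspension of
$a\in H^*(F)$, then $c^3$ is represented by $\pm[a|a|a]$. For these
standard facts see \cite{St} and \cite{Iw}.

In our case $\mathrm{Ext}_{H_*(F)}(\pc,\pc)$ is free graded commutative
on three classes of filtration $1$ and total degrees $2n$, $2m-1$ and
$2m$. We have $E_2^k=\mathrm{Ext}^k$ for $k\leq2$ and
$\mathrm{Ext}^3\subset E_2^3$. This has two consequences.
\begin{itemize}
\item[(I)] If $c\in H^{2m}(\PP_3)$ is non-zero on $\Sigma F$, then
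$c^3\neq0$. Indeed, its representative is non-zero in $\mathrm{Ext}^3$,
and is not hit by $d_2$ because $E_2^1$ is zero in total degree $6m-1$.
\item[(II)] $\St^1$ vanishes on $H^{6m-4}(\PP_3)$. Indeed, $E_2^1$ and
$E_2^2$ are zero in total degree $6m-4>4m$, so this group comes from the
cohomology of $\PP_3/\PP_2\simeq\Sigma^3F^{(3)}$.
\end{itemize}

Applying the adjoint $\Sigma^2F\lra S^{2n+1}$ of $\eps$ to each factor in
turn retracts $\Sigma^2F^{(3)}$ onto its bottom sphere. Hence
$\Sigma^2F^{(3)}\simeq S^{2m-1}\vee N$, where $N$ is $(2m+1)$-connected.
Put $Y=\PP_2\cup CN$, so that $\PP_3\simeq Y\cup e^{2m}$. The restriction
$H^j(\PP_3)\lra H^j(Y)$ is onto for $j=2m$ and bijective for $j>2m$.
Therefore (I) and (II) hold for $Y$ too.

The class dual to $u$ is primitive, so its suspension extends over
$\PP_2$. By the connectivity of $N$, it extends further to a class
$b\in H^{2m-1}(Y)$. Since $\beta v=u$, the class $\beta b$ is non-zero on
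$\Sigma F$. By (I) and an Adem relation,
\[
0\neq(\beta b)^3=\St^m\beta b
=\St^1\beta\St^{m-1}b-(m-1)\beta\St^mb.
\]
The first term on the right is zero by (II), and the second is zero
because $|b|<2m$. This contradiction completes the proof of
Proposition~B.\qed

\end{document}
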